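\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Def1}{Definition}
\newtheorem{Lemma}[Def1]{Lemma}
\newtheorem{Prop}[Def1]{Proposition}
\newtheorem{Theorem}[Def1]{Theorem}
\newtheorem{Cor}[Def1]{Corollary}
\newenvironment{Def}{\begin{Def1}\upshape}{\end{Def1}}
\newenvironment{Proof}[1][.]{\medskip\noindent\textbf{Proof}#1 }{\hspace*{0mm}\hfill$\Box$\medskip}
\def\X{\mathcal X}
\def\N{\mathcal N}
\def\PP{\mathcal P}
\def\Expect{\mathbf E}
\def\Prob{\mathbf P}
\def\eps{\varepsilon}
\def\leqm{\stackrel\times\leq}
\def\geqm{\stackrel\times\geq}

\begin{document}

\title{\bf MDL Convergence Speed\\ for All Computable Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-part Minimum Description Length (MDL) prediction in the universal setup: the models are all computable measures, and description length is prefix Kolmogorov complexity $K$. For a true measure $\mu$, the total expected square loss of Solomonoff's mixture is $O(K(\mu))$, while the best known bound for MDL is $O(2^{K(\mu)})$. We prove that the worst-case loss of MDL is essentially quadratic. On every universal machine it is $O(K(\mu)^2\log^{1+\eps}K(\mu))$. The exponent two is optimal, and a convergence test decides which correction factors are possible. For the larger class of all lower semicomputable semimeasures, the loss is linear. These results depend on weighting model and data equally. If the complexity is multiplied by a rational $\lambda>1$, then on a suitable universal machine the loss is exponential, even for deterministic data.
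\end{abstract}

\section{Introduction}\label{secIntro}

Occam's razor can be turned into a predictor in two classical ways. One may average over all explanations of the data, giving more weight to the simple ones. This is the Bayes mixture. Or one may select the explanation that compresses the data best and rely on it alone. This is two-part MDL. Both have an ideal form, in which every computable measure $\nu$ is an admissible explanation and has prior weight $w_\nu=2^{-K(\nu)}$.

What is the price of relying on a single model? A natural yardstick is the \emph{total expected square loss} of the predicted probabilities, summed over all time steps. For the mixture it is at most $\ln w_\mu^{-1}$, where $\mu$ is the true measure \cite{Sol78}. For MDL, Poland and Hutter \cite{PH05} proved a bound of order $w_\mu^{-1}$. In \cite{PH06} they showed that this exponentially larger bound is attained even in Bernoulli classes, if the prior is arranged badly, and that well-distributed priors do much better. They discussed the prospect of a polynomial bound for the Kolmogorov prior, and they closed by asking whether their approach extends to general computable measures.

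Polynomial bounds have so far required restrictions. Hutter \cite{Hut06} obtained one for one-part MDL on deterministic sequences, and showed that this predictor can fail on stochastic data. Milovanov \cite{Mil24} studied two-part MDL with the complexity multiplied by $\lambda=3$. He proved a polynomial bound for \emph{enumerable} classes of measures that are effectively closed under mixtures. For the class of all computable measures, which is not enumerable, he obtained $O(K(\mu)2^{3K(\mu)/2})$ and asked whether this can be improved. Recently Li, Mao, Teng and Yang \cite{LMTY26} proved the bound $O(2^{K(\mu)})$ for every $\lambda\geq1$, also under approximate minimization, and showed that the loss can be infinite for $\lambda<1$. Thus the known guarantee for ideal MDL has remained exponential.

We determine the actual behavior.
\begin{enumerate}
\item Among all computable measures of complexity at most $n$, the largest loss of MDL is $\Omega(n^2)$ and $O(n^2\log^{1+\eps}n)$, and it is not $O(n^2\log n)$. This holds on every universal machine. The upper bound comes with a tail estimate, and it extends to approximate and to dynamic MDL.
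\item If all lower semicomputable semimeasures are admitted as models, as in \cite{PH05}, then the largest loss is $\Theta(n)$. So this version of MDL is as fast as Solomonoff induction, up to a constant factor.
\item For every rational $\lambda>1$ there is a universal machine on which the loss is $2^{\Omega(K(\mu))}$ for infinitely many $\mu$. Hence the bound in Milovanov's question cannot be made subexponential in general.
\end{enumerate}
Together with the result of \cite{LMTY26} for $\lambda<1$, this singles out the plain two-part code. Among rational factors, $\lambda=1$ is the only one that guarantees polynomial loss over the computable measures on all universal machines. This may be unexpected, since a heavier penalty is the usual way to improve \emph{instantaneous} bounds \cite{BC91,Zha04}.

The starting point for our upper bound is a principle of algorithmic statistics: if there are many explanations of equal quality, then there is a simpler one \cite{VV04}. Milovanov applies it by mixing a group of models. This fails for the full class, because some programs in the group may not be total, and then their mixture is no model. We never follow a program indefinitely. Instead we give short descriptions to finite pieces of those measures that would suffer a large loss, and we pay for them with Hellinger distance accumulated by the competing programs. The lower bounds exploit non-total programs. They are games against the universal machine, a technique going back to G\'acs \cite{Gac83}.

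Section \ref{secH} fixes the setup, states the main theorem, and provides the estimates for the Hellinger distance. Section \ref{secLB} proves the quadratic lower bound, and Section \ref{secUB} the upper bounds. Semimeasures are treated in Section \ref{secSemi} and heavier penalties in Section \ref{secPen}. Section \ref{secDC} concludes.

\section{Hellinger Distance}\label{secH}

Let $\X\supseteq\{0,1\}$ be a finite alphabet. We write $\epsilon$ for the empty string, $\ell(x)$ for the length of $x$, and $x\preceq y$ or $x\prec\omega$ if $x$ is a prefix of the string $y$ or of the infinite sequence $\omega$. A \emph{semimeasure} is a function $\nu:\X^*\to[0,1]$ with $\sum_a\nu(xa)\leq\nu(x)$. It is a \emph{measure} if equality holds and $\nu(\epsilon)=1$. Its predictions are $\nu(a|x)=\nu(xa)/\nu(x)$. The symbol $\log$ denotes the binary logarithm. By $\leqm$ we mean an inequality up to a constant factor that does not depend on the true measure.

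Fix a universal prefix machine $U$. A \emph{program} is an input $p$ on which $U$ halts. We read its output as an algorithm which, given $(x,k)$, is supposed to return a rational number within $2^{-k}$ of $\nu(x)$. The program is \emph{correct} if the algorithm does so on all inputs, for some measure $\nu$. Then $\nu$ is \emph{computable}, and $K(\nu)$ is the length of its shortest program. All measures to which we give programs have exactly computable rational values, so the results also hold under the convention of \cite{Mil24}, which admits only such measures.

For finite objects, $K$ is the usual prefix complexity. From \cite{LV08} we use the inequality $K(n,K(n))\leq K(n)+O(1)$ and the \emph{coding theorem}: every nonnegative lower semicomputable function $\phi$ on finite objects with finite sum satisfies $\phi\leqm2^{-K}$.

The MDL estimator and its value are
\[
\nu^x=\arg\max_\nu2^{-K(\nu)}\nu(x),\qquad\varrho(x)=\max_\nu2^{-K(\nu)}\nu(x),
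\]
where $\nu$ ranges over all computable measures and ties are broken by an arbitrary rule. We are interested in the loss of the \emph{static} predictor $\nu^x(\cdot|x)$, namely
\[
S(\mu)=\sum_{x\in\X^*}\mu(x)\sum_{a\in\X}\big(\nu^x(a|x)-\mu(a|x)\big)^2,
\qquad S^*(n)=\max_{K(\mu)\leq n}S(\mu).
\]
The bound of \cite{PH05} reads $S^*(n)\leqm2^n$. Call a function $g$ from the positive integers to themselves a \emph{gauge} if it is computable and nondecreasing and $g(2n)\leqm g(n)$. Our main result is the following.

\begin{Theorem}\label{thMain}
For every universal prefix machine, the following assertions hold.
\begin{itemize}
\item[$(i)$] $S^*(n)\geqm n^2$ for all sufficiently large $n$.
\item[$(ii)$] A gauge $g$ satisfies $S^*(n)\leqm n^2g(n)$ if and only if $\sum_n\frac1{ng(n)}<\infty$.
\end{itemize}
\end{Theorem}

By Cauchy condensation, the condition in $(ii)$ is equivalent to $\sum_i1/g(2^i)<\infty$.

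Since correctness is undecidable, we need a meaning for incorrect programs too. Run the algorithm of $p$ on all inputs in parallel. Each output $r$ is a constraint $|\nu(x)-r|\leq2^{-k}$. \emph{Retain} it if some measure satisfies it together with the constraints retained earlier. This is a question of rational linear programming. Let $\nu_p(x)$ be the minimum of $\nu(x)$ over the measures that satisfy all retained constraints, and put
\[
v_p=2^{-\ell(p)}\nu_p,\qquad\xi=\sum_pv_p.
\]
Note that $\varrho(x)$ is the maximum of $v_p(x)$ over the correct programs.

Consider a finite system of strict inequalities between computable continuous expressions in finitely many values $\nu_p(x)$. We call it \emph{certified} if finitely many retained constraints confine these values to a box on which the system holds.

\begin{Lemma}\label{lemCert}
$(i)$ The $\nu_p$ and $\xi$ are semimeasures, and they are uniformly lower semicomputable. If $p$ is correct, then $\nu_p$ is the measure it computes.
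$(ii)$ The certified systems can be enumerated, and they are true.
$(iii)$ A true system that involves only correct programs is certified.
\end{Lemma}

\begin{Proof}
The measures obeying the constraints retained up to time $s$ form a nonempty compact set, which decreases with $s$. The minimum of $\nu(x)$ over this set is computable and increases to $\nu_p(x)$. A pointwise minimum of measures is a semimeasure, and $\nu_p$ obeys each retained constraint. For a correct program all constraints are retained, and they determine the measure. Finally, strict inequalities on a compact box can be verified in finite time, and if they hold at a point, they hold on a small box around it.
\end{Proof}

For semimeasures $\alpha,\beta$ that are positive at $y$, the squared \emph{Hellinger distance} of their predictions is
\[
h_y^2(\alpha,\beta)=\sum_a\Big(\sqrt{\alpha(a|y)}-\sqrt{\beta(a|y)}\Big)^2.
\]
The square distance of the predictions is at most $4h_y^2$. Moreover,
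\begin{equation}\label{eqH}
h_y^2(\alpha,\gamma)\leq2h_y^2(\alpha,\beta)+2h_y^2(\beta,\gamma),\qquad
\sum_a\sqrt{\alpha(a|y)\beta(a|y)}\leq1-\tfrac12h_y^2(\alpha,\beta).
\end{equation}
We will also use that, for a measure $Q$ and $c>0$,
\begin{equation}\label{eqVille}
Q\{\omega:\xi(y)\geq cQ(y)\text{ for some }y\prec\omega\}\leq1/c.
\end{equation}
This follows by summing over the minimal such $y$.

\begin{Lemma}\label{lemWin}
Let $\alpha,\beta$ be semimeasures and $0<A\leq B$. Omit all terms with $\alpha(y)=0$, and abbreviate $h_y^2=h_y^2(\alpha,\beta)$. Then
\begin{align*}
(i)\quad&\sum_{y\succeq x:\ A\leq\beta(y)/\alpha(y)\leq B}\alpha(y)h_y^2\leq\Big(2+\ln\frac BA\Big)\alpha(x)\quad\text{for all }x,\\
(ii)\quad&\sum_{y:\ A\leq\beta(y)/\alpha(y)}\alpha(y)h_y^2\leq\frac{2\beta(\epsilon)}A,\\
(iii)\quad&\sum_y\alpha(y)h_y^2\leq\ln\frac1A\quad\text{if $\alpha$ is a measure and }\beta\geq A\alpha.
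\end{align*}
\end{Lemma}

Statement $(i)$ is the one we need most. It says that two models cannot disagree for long while their ratio stays in a fixed window. Statement $(ii)$ is a version of the estimate for a single model in \cite{LMTY26}, and $(iii)$ is Solomonoff's bound in Hellinger form \cite{Hut03}.

\begin{Proof}
Define a continuous $\psi$ by $\psi(0)=0$, $\psi'(u)=1/\max\{u,\sqrt A\}$ for $u<\sqrt B$, and $\psi'(u)=0$ for $u>\sqrt B$. It is concave, nondecreasing, and at most $1+\frac12\ln\frac BA$. Put $u_y=\sqrt{\beta(y)/\alpha(y)}$ and $F(y)=\alpha(y)\psi(u_y)$. If $\alpha(y)\beta(y)=0$, then $F$ is taken to be zero at $y$ and its extensions. Otherwise Jensen's inequality, with the missing mass of $\alpha(\cdot|y)$ placed at zero, and (\ref{eqH}) give
\[
\sum_aF(ya)\leq\alpha(y)\,\psi\big(u_y(1-\tfrac12h_y^2)\big).
\]
The right hand side is at most $F(y)$. If $A\leq u_y^2\leq B$, it is at most $F(y)-\frac12\alpha(y)h_y^2$. By telescoping, the sum in $(i)$ is at most $2F(x)$, which proves $(i)$.

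For $(ii)$, take $B=\infty$ and apply the same estimate at the minimal strings $x$ with $u_x^2\geq A$. There $\psi(u_x)=1+\ln(u_x/\sqrt A)\leq u_x^2/A$, so $F(x)\leq\beta(x)/A$.

For $(iii)$, Jensen's inequality and (\ref{eqH}) give $h_y^2\leq\sum_a\alpha(a|y)\ln\frac{\alpha(a|y)}{\beta(a|y)}$. Multiplied by $\alpha(y)$ and summed over $\ell(y)<n$, the right hand side becomes $\sum_{\ell(x)=n}\alpha(x)\ln\frac{\alpha(x)\beta(\epsilon)}{\beta(x)}\leq\ln\frac1A$.
\end{Proof}

\section{Lower Bound}\label{secLB}

The true measure in our construction emits blocks of fair coin flips, separated by fixed strings. For each block there is a model of small weight that bets on a run of zeros. If the run occurs, MDL errs, unless other models guard against this. We choose the separating strings so that a program is useless from the moment it has served as a guard. Guards must therefore be paid for again and again, on many time scales, and the Kraft inequality does not permit this.

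A \emph{parameter set} $d=(x_0,W,C,\N,(L_n)_{n\in\N})$ consists of a binary string $x_0$, a rational $W>0$, a positive integer $C$, a finite set $\N$ of even numbers $n\geq4$, and powers of two $L_n\geq1$. We require that $L_n$ is nondecreasing in $n$ and that the intervals $I_n=\{\frac n2+1,\ldots,n\}$ for $n\in\N$ are disjoint.

\begin{Prop}\label{propGame}
There is a constant $c_0\geq0$ with the following property. If a parameter set $d$ satisfies
\[
\xi(x_0)\leq W,\qquad K(d)+c_0\leq\log\frac CW,\qquad\sum_{n\in\N}\frac n{L_n}\geq64C,
\]
then there are $n\in\N$ and a computable measure $\mu$ with
\[
K(\mu)\leq K(d)+n+2\log n+c_0\quad\text{and}\quad S(\mu)\geq2^{-128C-7}nL_n.
\]
\end{Prop}

\begin{Proof}
Put $J=2^{\max\N}\max_nL_n$, $B=\log J+128C+2$, and $\alpha=W/(CJ)$. For $m\in I_n$, let
\[
r_m=J2^{-m},\qquad k_m=\log(r_m/L_n)\geq0,\qquad\theta_m=\alpha2^{k_m}.
\]
Then $\theta_{m'}\leq\theta_m/2$ whenever $m'>m$.

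We choose binary strings $u_1,u_2,\ldots$ in at most $J$ phases. Let $X_1=\{x_0\}$ and $X_{j+1}=X_j\{0,1\}^Bu_j$, and let $\Prob_j$ be the uniform distribution on $X_j$. The measure $\mu_j$ draws a string from $\Prob_j$ and continues with fair bits. The measure $\chi_j$ draws a string from $\Prob_j$ and continues with zeros. For prefixes $y$ of strings in $X_j\{0,1\}^B$, the value $\mu_t(y)$ is the same for all $t\geq j$, and we denote it by $\mu(y)$.

Say that $x\in X_j$ is \emph{$m$-guarded} by a set $\PP$ of programs if for each of the $128C$ integers $i$ with $k_m+2\leq i\leq k_m+128C+1$, some $p\in\PP$ satisfies
\begin{equation}\label{eqGuard}
v_p(x0^i1)>\alpha\mu(x)/4.
\end{equation}
The strings $0^i1$ here have length at most $B$.

A number $n\in\N$ is \emph{due} in phase $t$ if $t>J/2$ and $r_n$ divides $t$. In this case the sets $T_{t,m}=\{j:r_m\leq t-j<2r_m\}$ for $m\in I_n$ are disjoint subsets of $\{1,\ldots,t-1\}$, and we define
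\[
b_{t,n}(\PP)=\frac2n\sum_{m\in I_n}\frac1{r_m}\sum_{j\in T_{t,m}}\Prob_j(x\text{ is $m$-guarded by }\PP).
\]
In phase $t$ we search for a finite set $\PP_t$ and a string $u_t$ such that
\begin{equation}\label{eqPhase}
b_{t,n}(\PP_t)>\frac12\ \text{ for all due }n,\qquad
\sum_{p\in\PP_t}\sum_{x\in X_{t+1}}v_p(x)<\frac\alpha{16J}.
\end{equation}
We require that the second inequality is certified, and that the first follows from certified instances of (\ref{eqGuard}). The phase ends when the search succeeds. The whole procedure is computable from $d$.

\medskip\noindent\textbf{Case 1:} Some phase $t$ never ends. For a finite set of correct programs, the second inequality in (\ref{eqPhase}) can always be met. Indeed, the average of its left hand side over all $u_t$ of length $l$ is at most $2^{-l}$. So by Lemma \ref{lemCert} $(iii)$ there is a due $n$ with $b_{t,n}(\PP^*)\leq\frac12$, where $\PP^*$ is the set of all correct programs.

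Take $\mu=\mu_t$. It is computable from $d$, $n$, and $t/r_n\in\{1,\ldots,2^n\}$, which gives the bound on $K(\mu)$. Similarly, $K(\chi_j)\leq K(d)+\log J+c_0\leq\log\frac1\alpha$ for all $j\leq t$.

Let $j\in T_{t,m}$, and let $x\in X_j$ not be $m$-guarded by $\PP^*$. Choose an $i$ for which no correct program satisfies (\ref{eqGuard}), and put $y=x0^i$. Then $\varrho(y)\geq\alpha\chi_j(y)=\alpha\mu(x)$, so $\nu^y(1|y)\leq\frac14$. Since $\mu(1|y)=\frac12$, the string $y$ contributes at least
\[
\mu(y)/16\geq\mu(x)2^{-k_m-128C-5}=\mu(x)2^{-128C-5}L_n/r_m
\]
to $S(\mu)$. Summing over $m$, $j$ and $x$ gives $S(\mu)\geq2^{-128C-5}L_n\cdot\frac n2\cdot\frac12$, as claimed.

\medskip\noindent\textbf{Case 2:} All $J$ phases end. We show that this is impossible. Let $\mu=\mu_{J+1}$ and $Z_p(x)=v_p(x)/\mu(x)$. Let $\tau(p)$ be the first $t$ with $p\in\PP_t$, or $\infty$ if there is none. If $j\in T_{t,m}$ and $x\in X_j$ is $m$-guarded by $\PP_t$, then at least one of the following events occurs. None of them depends on $t$.
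\begin{itemize}
\item[(a)] $Z_p(x)>\theta_m$ for some $p$ with $\tau(p)<j$.
\item[(b)] $x$ is $m$-guarded by the set of programs with $Z_p(x)\leq\theta_m$.
\item[(c)] $Z_p(x)>\theta_m$ for some $p$ with $j\leq\tau(p)<j+2r_m$.
\end{itemize}
Denote their probabilities under $\Prob_j$ by $q^a_{j,m},q^b_{j,m},q^c_{j,m}$, for $1\leq j\leq J$. Each $n$ is due in $J/(2r_n)$ phases, and a given $j$ belongs to $T_{t,m}$ in at most $r_m/r_n$ of them. Summing the first inequality of (\ref{eqPhase}) over these phases gives
\begin{equation}\label{eqAvg}
\sum_{m\in I_n}\sum_{j=1}^J\big(q^a_{j,m}+q^b_{j,m}+q^c_{j,m}\big)>\frac{nJ}8.
\end{equation}

\emph{Event} (a). By (\ref{eqPhase}), the programs with $\tau(p)<j$ have total value below $\alpha/16$ on $X_j$. Since $\theta_m\geq\alpha$, Markov's inequality gives $q^a_{j,m}\leq\frac1{16}$.

\emph{Event} (b). Fix $m$ and $p$, and consider the semimeasure $G=\min\{v_p,\theta_m\mu\}$. For $x\in X_j$, let
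\[
\Delta_p(x)=G(x)-\sum_{x'\in X_{j+1},\,x'\succeq x}G(x')\ \geq\ 0.
\]
The sum of $\Delta_p(x)$ over all $j$ and $x$ is at most $v_p(x_0)$. Suppose $Z_p(x)\leq\theta_m$, so that $G(x)=v_p(x)$. Form a prefix-free set $F$ from the $128C$ strings $x0^i1$ and from those extensions of $x$ in $X_{j+1}$ that extend none of them. Then $\Delta_p(x)\geq\sum_{y\in F}(v_p(y)-G(y))$. We have $G(x0^i1)\leq\theta_m2^{-i-1}\mu(x)\leq\alpha\mu(x)/8$. So each $i$ that satisfies (\ref{eqGuard}) contributes at least $\alpha\mu(x)/8$ to this sum. Summing over $p$, $j$ and $x$ yields $128C\cdot\frac\alpha8\sum_jq^b_{j,m}\leq W$, that is, $\sum_jq^b_{j,m}\leq\frac J{16}$.

With (\ref{eqAvg}), these two estimates imply
\begin{equation}\label{eqC}
\sum_{m\in I_n}\sum_jq^c_{j,m}>\frac{nJ}{16}\quad\text{for each }n\in\N.
\end{equation}

\emph{Event} (c). Fix $p$ with $\tau(p)\leq J$ and a real $s\in[0,1)$. The indices $j_m=\tau(p)-\lfloor2r_ms\rfloor$ are nondecreasing in $m\in\bigcup_nI_n$. Omitting those below $1$, we claim that
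\begin{equation}\label{eqStop}
\sum_m\theta_m\Prob_{j_m}(Z_p>\theta_m)\leq2v_p(x_0).
\end{equation}
To see this, draw a sequence from $\mu$ and stop at the first $m$ for which its prefix $x\in X_{j_m}$ has $Z_p(x)>\theta_m$. The sum of all thresholds exceeded along the sequence is at most $2\theta_m<2Z_p(x)$. The stopping strings $x$ form a prefix-free set of extensions of $x_0$, so $\sum\mu(x)Z_p(x)\leq v_p(x_0)$. This proves (\ref{eqStop}).

For uniformly random $s$, the index $j_m$ is uniform on the $2r_m$ integers $j$ with $j\leq\tau(p)<j+2r_m$. Integrate (\ref{eqStop}) over $s$, sum over $p$, and use $\theta_m/r_m=\alpha/L_n$. This gives
\[
\sum_{n\in\N}\frac\alpha{2L_n}\sum_{m\in I_n}\sum_jq^c_{j,m}\leq2W.
\]
By (\ref{eqC}) and $\alpha J=W/C$, we obtain $\sum_nn/L_n<64C$, contrary to the assumption.
\end{Proof}

\begin{Cor}\label{corLB}
Theorem \ref{thMain} $(i)$ holds. If $g$ is a gauge with $\sum_i1/g(2^i)=\infty$, then $S^*(n)/(n^2g(n))$ is unbounded.
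\end{Cor}

\begin{Proof}
Let $C$ be a large power of two, so that $K(C)=O(\log\log C)$.

For the first assertion, take a large even $n$, $\N=\{n\}$, and $x_0=1^n0$. Let $L_n$ be the largest power of two not exceeding $n/(64C)$. By the coding theorem, $\xi(x_0)\leq W:=2^{c-K(n)}$ for a constant integer $c$. The parameter set is computable from $n$, $K(n)$ and $C$, so $K(d)\leq K(n)+K(C)+O(1)$. Thus one fixed $C$ satisfies the assumptions of Proposition \ref{propGame} for all large $n$, and we obtain $S^*(2n)\geqm n^2$. Since $S^*$ is nondecreasing, $(i)$ follows.

For the second assertion, take $x_0=\epsilon$ and $W=1$. Let $L_n$ be the least power of two that is at least $2^{129C}ng(n)$. Let $\N=\{C,2C,4C,\ldots\}$, ending as soon as $\sum n/L_n\geq64C$. This happens because the series diverges. Now $K(d)\leq K(C)+O(1)$, so Proposition \ref{propGame} applies for all large $C$. It gives an $n\geq C$ with $S^*(2n)\geq2^{C-7}n^2g(n)$.
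\end{Proof}

\section{Upper Bounds}\label{secUB}

In this section, $g$ is a gauge with $\sum_i1/g(2^i)<\infty$, and $f(n)=n^2g(n)$. The doubling property of $g$ implies
\begin{equation}\label{eqPoly}
f(n+D)\leqm(1+D)^{O(1)}f(n).
\end{equation}
It costs nothing to allow approximate minimization. A \emph{selection with slack} $\sigma\in\{0,1,\ldots\}$ assigns to each string $y$ a correct program $p_y$ with $v_{p_y}(y)\geq2^{-\sigma}\varrho(y)$. Exact MDL has slack zero. The total Hellinger loss of a selection along $\omega$ is
\[
H(\omega)=\sum_{y\prec\omega}h_y^2(\nu_{p_y},\mu).
\]

\begin{Theorem}\label{thUB}
There is a constant $c$ such that for every computable measure $\mu$, every selection with slack $\sigma$, and every integer $D\geq0$,
\[
\mu\big\{H>c\,3^\sigma f(K(\mu)+\sigma+D)\big\}\leq2^{-D}
\quad\text{and}\quad
\Expect_\mu H\leq c\,3^\sigma f(K(\mu)+\sigma).
\]
\end{Theorem}

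Since $S(\mu)\leq4\Expect_\mu H$ for exact MDL, this theorem and Corollary \ref{corLB} prove Theorem \ref{thMain}.

The idea is as follows. Suppose we find evidence that some measure $P$ would suffer a large loss from programs whose values at certain strings $y$ are about $2^{-m}P(y)$. Then we give a finite approximation of $P$ a description somewhat shorter than $m$ bits. This approximation is a total model, and it beats those programs at those strings, whether they are correct or not. We have to show that the Kraft inequality allows us to do this every time.

Call a measure \emph{simple} if its predictions are rational up to some length and uniform afterwards. A simple measure is a finite object.

\begin{Def}\label{defCh}
Let $R\geq8$ be a power of two, $\kappa\geq0$ an integer, and $L=16\cdot3^\kappa Rg(R)$. An \emph{$(R,\kappa)$-challenge} consists of an integer $m$ with $|m|\leq R$, a simple measure $P$, a finite set $Y$ of strings, and for each $y\in Y$ a program $q_y$ and a rational $e_y>0$. We require
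\begin{itemize}
\item[$(i)$] $2^{-m-1}P(y)<v_{q_y}(y)<2^{-m+1}P(y)$ for all $y\in Y$,
\item[$(ii)$] $e_y<h_y^2(\nu_{q_y},P)$ for all $y\in Y$,
\item[$(iii)$] $\sum_{y\in Y,\,y\prec\omega}e_y\leq2^RL$ for all $\omega$,
\item[$(iv)$] $\sum_{y\in Y}P(y)e_y>L$,
\end{itemize}
where $(i)$ and $(ii)$ must be certified. The \emph{pairs} of the challenge are the $(q_y,y)$. For each $(R,\kappa)$ we enumerate the challenges, and we \emph{accept} a challenge if it shares no pair with an $(R,\kappa)$-challenge accepted earlier.
\end{Def}

\begin{Lemma}\label{lemBudget}
The accepted $(R,\kappa)$-challenges satisfy $\sum2^{-m}\leq3^{-\kappa}/g(R)$.
\end{Lemma}

\begin{Proof}
Consider one challenge, and let $Y'=\{y\in Y:\xi(y)\leq2^{R+2}P(y)\}$. By (\ref{eqVille}) and condition $(iii)$, the strings outside $Y'$ contribute at most $L/4$ to the sum in $(iv)$. For $y\in Y'$, condition $(i)$ implies
\begin{equation}\label{eqWindows}
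2^{-R-1}\leq\frac{\xi(y)}{P(y)}\leq2^{R+2}\qquad\text{and}\qquad1\leq\frac{\xi(y)}{v_{q_y}(y)}\leq2^{2R+3}.
\end{equation}
Note that $2+(2R+3)\ln2\leq2R$. By Lemma \ref{lemWin} $(i)$ and the first window in (\ref{eqWindows}), we have $\sum_{y\in Y'}P(y)h_y^2(P,\xi)\leq2R\leq L/8$. Now $(ii)$, $(iv)$ and (\ref{eqH}) give
\[
\frac{3L}4\leq\frac L4+2\sum_{y\in Y'}P(y)h_y^2(\nu_{q_y},\xi).
\]
Using $(i)$ once more, we obtain
\[
2^{-m}\frac L8\leq\sum_{y\in Y'}v_{q_y}(y)h_y^2(\nu_{q_y},\xi).
\]
Sum this over the accepted challenges. No pair occurs twice. By Lemma \ref{lemWin} $(i)$ and the second window in (\ref{eqWindows}), all pairs with a given program $q$ together contribute at most $2R\,v_q(\epsilon)\leq2R\,2^{-\ell(q)}$. So the Kraft inequality gives $\sum2^{-m}\leq16R/L$.
\end{Proof}

Observe that $\xi$ enters only the analysis. The enumeration of the challenges does not need to know it.

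\begin{Lemma}\label{lemBeat}
There is a constant integer $c_1\geq0$ such that, for all $\sigma$ and $R$, every pair $(q,y)$ of an accepted $(R,\sigma+c_1)$-challenge satisfies $v_q(y)<2^{-\sigma}\varrho(y)$.
\end{Lemma}

\begin{Proof}
For every $R$ and $\kappa$ and every accepted $(R,\kappa)$-challenge, give the weight $2^{\kappa-m}$ to its simple measure $P$. The accumulated weight of $P$ is lower semicomputable. By Lemma \ref{lemBudget}, the sum of all weights is at most $\sum_\kappa(\frac23)^\kappa\sum_i1/g(2^i)<\infty$. So the coding theorem gives a constant $c_1$ with $2^{-K(P)}\geq2^{\kappa-m+1-c_1}$ for every accepted challenge. For $\kappa=\sigma+c_1$, condition $(i)$ yields $\varrho(y)\geq2^{\sigma-m+1}P(y)>2^\sigma v_q(y)$.
\end{Proof}

\begin{Prop}\label{propCap}
Let $(p_y)$ be a selection with slack $\sigma$, and let $L$ belong to $(R,\sigma+c_1)$ as in Definition \ref{defCh}. If $Q$ is any measure with $v_{p_y}(y)\geq2^{-R}Q(y)$ for all $y$, then
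\[
\Expect_Q\min\Big\{2^RL,\ \sum_{y\prec\omega}h_y^2(\nu_{p_y},Q)\Big\}\leq(2R+2)L.
\]
\end{Prop}

\begin{Proof}
For $|m|\leq R$, let $Y_m$ be the set of strings $y$ with $2^{-m}Q(y)\leq v_{p_y}(y)<2^{-m+1}Q(y)$. We claim that
\begin{equation}\label{eqLevel}
\Expect_Q\min\Big\{2^RL,\ \sum_{y\prec\omega,\,y\in Y_m}h_y^2(\nu_{p_y},Q)\Big\}\leq L.
\end{equation}
Suppose not. For $y\in Y_m$, let $e'_y\leq h_y^2(\nu_{p_y},Q)$ be the increment of the truncated sum at $y$. It depends only on $y$, and $\sum_yQ(y)e'_y>L$. Choose a finite set $Y\subseteq Y_m$ and rationals $0<e_y<e'_y$ for which still $\sum_{y\in Y}Q(y)e_y>L$. With $q_y=p_y$ and $Q$ in place of $P$, the four conditions of Definition \ref{defCh} hold. They continue to hold if $Q$ is replaced by a sufficiently close simple measure $P$. The programs $p_y$ are correct, so we have obtained a challenge by Lemma \ref{lemCert} $(iii)$. Either it is accepted, or it shares a pair with an accepted challenge. In both cases some $(p_y,y)$ is a pair of an accepted challenge. This contradicts Lemma \ref{lemBeat} and proves (\ref{eqLevel}).

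A string that lies in no $Y_m$ satisfies $\xi(y)\geq2^{R+1}Q(y)$. By (\ref{eqVille}), the sequences with such a prefix contribute at most $L/2$ to the expectation in the proposition. For the other sequences, use subadditivity of $u\mapsto\min\{2^RL,u\}$ and add the $2R+1$ bounds (\ref{eqLevel}).
\end{Proof}

\begin{Proof}[ of Theorem \ref{thUB}.]
Let $R\geq8$ be the least power of two that is at least $K(\mu)+\sigma+D$, and take $L$ as in Proposition \ref{propCap}. Suppose that the event $G=\{H>6RL\}$ has $\mu(G)>2^{-D}$. The conditional measure $Q=\mu(\cdot|G)$ satisfies $Q\leq2^D\mu$, hence
\[
v_{p_y}(y)\geq2^{-\sigma-K(\mu)}\mu(y)\geq2^{-R}Q(y).
\]
So Proposition \ref{propCap} applies to $Q$. By Lemma \ref{lemWin} $(iii)$, we also have $\Expect_Q\sum_{y\prec\omega}h_y^2(Q,\mu)\leq D$. Since $6R\leq2^R$ and $Q(G)=1$, the first inequality in (\ref{eqH}) gives
\[
6RL\leq\Expect_Q\min\{2^RL,H\}\leq2(2R+2)L+2D\leq5RL,
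\]
a contradiction. As $6RL=96\cdot3^{\sigma+c_1}f(R)\leqm3^\sigma f(K(\mu)+\sigma+D)$, the tail bound follows. It implies $\Expect_\mu H\leqm3^\sigma\sum_D2^{-D}f(K(\mu)+\sigma+D+1)$, and (\ref{eqPoly}) completes the proof.
\end{Proof}

The \emph{dynamic} predictor of \cite{PH05} selects a new model for each possible continuation. It obeys the same bound.

\begin{Cor}\label{corDyn}
Every computable measure $\mu$ satisfies
\[
\sum_x\mu(x)\sum_a\Big(\frac{\varrho(xa)}{\varrho(x)}-\mu(a|x)\Big)^2\leqm f(K(\mu)).
\]
\end{Cor}

\begin{Proof}
Fix $a$. For each $x$, choose a correct program $p$ with $v_p(xa)=\varrho(xa)$, and put $\eta=v_p(x)/\varrho(x)\in(0,1]$. Then $\nu^x(a|x)\leq\varrho(xa)/\varrho(x)=\eta\,\nu_p(a|x)$. So the absolute error is at most the larger of $|\nu^x(a|x)-\mu(a|x)|$ and $\eta\,|\nu_p(a|x)-\mu(a|x)|$. The first terms contribute at most $S(\mu)$. For the second terms, group the strings $x$ by the integer $\sigma$ with $2^{-\sigma}\leq\eta<2^{1-\sigma}$. The programs in one group are part of a selection with slack $\sigma$. By Theorem \ref{thUB} and (\ref{eqPoly}), their total contribution is $\leqm\sum_\sigma4^{-\sigma}3^\sigma f(K(\mu)+\sigma)\leqm f(K(\mu))$.
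\end{Proof}

The heavier penalty in \cite{Mil24} served to obtain convergence on every Martin-L\"of random sequence, which a universal mixture can lack \cite{HM07}. It is not needed for this purpose.

\begin{Prop}\label{propML}
If $\omega$ is Martin-L\"of random for a computable measure $\mu$, then $H(\omega)<\infty$ for every selection with finite slack.
\end{Prop}

\begin{Proof}
Fix a correct program for $\mu$, and let $A=2^{-K(\mu)-\sigma-1}$. Let $e_{p,y}$ be the supremum of $0$ and all rationals $e$ for which $v_p(y)>A\mu(y)>0$ and $h_y^2(\nu_p,\mu)>e$ are certified. The function $T(\omega)=\sum_p\sum_{y\prec\omega}e_{p,y}$ is lower semicomputable. By Lemma \ref{lemWin} $(ii)$, its $\mu$-integral is at most $\sum_p2v_p(\epsilon)/A\leq2/A$. Every nonnegative lower semicomputable function with finite $\mu$-integral is finite on the Martin-L\"of random sequences \cite[Section 4.5]{LV08}. On these sequences $H\leq T$, by Lemma \ref{lemCert} $(iii)$.
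\end{Proof}

\section{The Class of All Semimeasures}\label{secSemi}

The lower bound of Section \ref{secLB} relies on the requirement that models be total. If it is dropped, then MDL becomes as fast as the mixture. The reason is a general fact: selecting a model is harmless as long as its posterior weight is bounded below.

\begin{Prop}\label{propPost}
Let $\zeta=\sum_\nu w_\nu\nu$ be the mixture of a countable class of semimeasures with positive weights, where $\sum_\nu w_\nu\leq1$. Let $\mu$ be a measure in the class. Assume that models $\nu^y$ are selected so that $w_{\nu^y}\nu^y(y)\geq\gamma\zeta(y)$ for all $y$, where $0<\gamma\leq1$. Then, with $\Gamma=2+\ln\frac1\gamma$,
\[
\sum_y\mu(y)h_y^2(\nu^y,\mu)\leq\Big(2+\frac{4\Gamma}\gamma\Big)\ln\frac2{w_\mu}.
\]
\end{Prop}

\begin{Proof}
Let $\delta(y)=w_{\nu^y}\nu^y(y)h_y^2(\nu^y,\zeta)$, with $\delta(y)=0$ if $\zeta(y)=0$, and let $\Lambda(x)=\sum_{y\succeq x}\delta(y)$. Applying Lemma \ref{lemWin} $(i)$ to each $w_\nu\nu$ and $\zeta$, with the window $[1,1/\gamma]$, gives $\Lambda\leq\Gamma\zeta$. So $\Theta=\frac12\zeta+\frac1{2\Gamma}\Lambda$ satisfies $\frac12\zeta\leq\Theta\leq\zeta$. Moreover, if $\mu(y)>0$, then
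\[
\sum_a\Theta(a|y)\leq1-\frac{\delta(y)}{2\Gamma\Theta(y)}\leq1-\frac\gamma{2\Gamma}h_y^2(\nu^y,\zeta).
\]
By Jensen's inequality,
\[
\frac\gamma{2\Gamma}h_y^2(\nu^y,\zeta)\leq-\ln\sum_a\Theta(a|y)\leq\sum_a\mu(a|y)\ln\frac{\mu(a|y)}{\Theta(a|y)}.
\]
Multiply by $\mu(y)$ and telescope as in Lemma \ref{lemWin} $(iii)$, using $\Theta\geq\frac12w_\mu\mu$. This gives $\sum_y\mu(y)h_y^2(\nu^y,\zeta)\leq\frac{2\Gamma}\gamma\ln\frac2{w_\mu}$. The same lemma gives $\sum_y\mu(y)h_y^2(\mu,\zeta)\leq\ln\frac1{w_\mu}$, and (\ref{eqH}) combines the two bounds.
\end{Proof}

\begin{Theorem}\label{thSemi}
Consider static MDL over all lower semicomputable semimeasures, with $w_\nu=2^{-K'(\nu)}$, where $K'(\nu)$ is the length of the shortest program that approximates $\nu$ from below. Its total expected square loss is $\leqm K(\mu)$ for every computable measure $\mu$. No predictor has a smaller order of worst-case loss.
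\end{Theorem}

\begin{Proof}
The class contains a universal semimeasure $M$ with $M\geqm\zeta$ \cite{ZL70,LV08}. The maximizing model is at least as good as $M$, so $w_{\nu^y}\nu^y(y)\geq w_MM(y)\geqm\zeta(y)$. Proposition \ref{propPost} applies with a constant $\gamma$, and $K'(\mu)\leq K(\mu)+O(1)$.

Given any predictor, choose $n$ bits one by one so that each has predicted probability at most $\frac12$, and continue with zeros. The measure concentrated on this sequence has complexity at most $n+O(\log n)$ and causes loss at least $n/4$.
\end{Proof}

\section{Heavier Penalties}\label{secPen}

We return to computable measures and select the model that minimizes $\lambda K(\nu)-\log\nu(x)$. Denote the resulting loss by $S_\lambda(\mu)$. For fixed $\lambda\geq1$ we have $S_\lambda(\mu)\leqm2^{K(\mu)}$ by \cite[Theorem 3.1]{LMTY26}. For $\lambda>1$, exponential growth really occurs.

\begin{Theorem}\label{thPen}
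For every rational $\lambda>1$ there is a universal prefix machine such that
\[
S_\lambda(\mu)\geq2^{(1-1/\lambda)K(\mu)/10}
\]
holds for infinitely many computable measures $\mu$, however ties are broken. Each of these measures is concentrated on a single sequence $z0^\infty$.
\end{Theorem}

This differs from the example in \cite[Section 6]{PH06}, where the machine is tailored to one true parameter and affects only a constant. Here one machine is bad for infinitely many $\mu$. By Theorem \ref{thMain}, no such machine exists for $\lambda=1$.

The proof is in the appendix, and its idea is as follows. We create many models that are total only on demand, and we identify them with the points of a finite geometry. The models on a line can lead MDL through a long chain of errors on one sequence. Since a model divides its mass among many lines, a rival that is tailored to a single line pays for that line with $\lambda$ times its description length. Such rivals are too expensive to protect all lines. A rival can serve many lines only by following one of our models, and then we withdraw that model from the chain.

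\section{Discussion and Conclusions}\label{secDC}

The exponential gap between MDL and Bayes mixtures that was found in \cite{PH05,PH06} disappears for the Kolmogorov prior on the universal classes. Over all semimeasures, MDL loses only a constant factor. Over all computable measures, it loses one further factor of about $K(\mu)$, and this factor is unavoidable. So the loss is determined by whether the class contains a model that can stand in for many competing ones. Among semimeasures the universal mixture is such a model. Among measures there are only finite substitutes, and they have to be renewed on about $K(\mu)$ scales.

The constants in our bounds depend on the universal machine and may be very large. The example in \cite[Section 6]{PH06} indicates why this must be expected. The upper bounds also use the richness of the model class, since it must contain the simple measures or the universal mixture. They make no assertion about MDL restricted to a parametric family, such as the Bernoulli distributions.

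Two questions remain open. First, Theorem \ref{thPen} constructs a particular machine. We do not know whether a heavier penalty causes superpolynomial loss on every universal machine. Second, Theorem \ref{thUB} bounds the loss with high probability, and Proposition \ref{propML} shows that it is finite on each random sequence. We have not proved a polynomial bound for an individual sequence in terms of $K(\mu)$ and its randomness deficiency.

\appendix
\section{Proof of Theorem \ref{thPen}}

Let $V$ be a universal prefix machine, and define $U(1^7p)=V(p)$. This makes $U$ universal. We call the programs $1^7p$ \emph{outside programs}. Their total weight $\sum2^{-\ell(\cdot)}$ is at most $2^{-7}$. Programs that start with $0$ are reserved for models that we construct, called \emph{members}. We will verify that the lengths requested for them have total weight at most $\frac12$. Then the Kraft--Chaitin theorem \cite{LV08} allocates their programs effectively. The construction inspects only outside programs, so the definition of $U$ is not circular.

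Write $\tilde v_p=2^{-\lambda\ell(p)}\nu_p$. At a string $x$, the predictor uses the measure of a correct program that maximizes $\tilde v_p(x)$. Put $\eps=(1-1/\lambda)/3$.

\medskip\noindent\textbf{The games.} We run threads $r=1,2,\ldots$ in parallel. Each thread plays a game, and it starts a new one whenever its current game ends. The games receive serial numbers $s=1,2,\ldots$ in the order in which they start. For game $s$ in thread $r$, choose a prime $q$ and put
\[
L=\lfloor q^\eps\rfloor,\qquad N=Lq,\qquad k=\lceil\log N\rceil+r+2,\qquad\alpha=\frac{2^{-\lambda k}}{2q}.
\]
The prime is taken so large that
\begin{equation}\label{eqLarge}
q\geq2^{r+s},\qquad2^{r+7}\leq q^\eps,\qquad2^{k/2}\leq N/8,
\end{equation}
and that the interval $[k/2,\,k+\log(4q)]$ is disjoint from the corresponding intervals of all earlier games.

The game has $N$ members, each with a program of length $k$. Its \emph{budget} is $\pi=N2^{-k}\in(2^{-r-3},2^{-r-2}]$. The members are the points $(t,y)\in\{1,\ldots,L\}\times\mathbb Z_q$. The \emph{lines} are the $q^2$ sets $\{(t,at+b):1\leq t\leq L\}$ with $a,b\in\mathbb Z_q$. Every point lies on $q$ lines, and two distinct lines share at most one point.

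Each line $c$ has a binary string $z_c$. Initially it is $1^s0$ followed by a fixed-length code of $c$. The string may be extended until $c$ is \emph{attacked}, and then it is final. For each line $c$ through it, the member $(t,y)$ puts mass $\frac1q(1-\frac t{2L})$ on one sequence. This sequence follows $z_c$ as it grows, and it is $z_c0^t10^\infty$ once $c$ is attacked. The remaining mass is put on $0^\infty$. On input $x$, the member's algorithm waits until all its $q$ sequences are known up to length $\ell(x)$, and then it returns the exact value. Thus a member is correct if and only if each line through it is attacked or has a string that grows forever.

\medskip\noindent\textbf{The attacks.} The lines are attacked one after another, and the game ends when the last attack is over. An attack on $c$ proceeds in rounds and maintains an \emph{active set} $A\subseteq c$, initially $A=c$.

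During a round, a line $c'$ that has not yet been attacked is \emph{frozen} if $c'\cap A=\emptyset$. The strings of all other unattacked lines are extended by a zero at each step. Meanwhile we search for an outside program $p$ and binary strings $u_{c'}$ such that
\begin{equation}\label{eqAnswer}
\tilde v_p(z_c)>\alpha/2\qquad\text{and}\qquad\tilde v_p(z_{c'}u_{c'})<\alpha/2\ \text{ for all frozen }c'
\end{equation}
are certified. If they are found, we say that $p$ \emph{answers at $c$}, and we replace each frozen $z_{c'}$ by $z_{c'}u_{c'}$. Let $c_p$ be the first line of this game at which $p$ has answered.
\begin{itemize}
\item If $c\neq c_p$ and $A$ contains a point of $c_p$, we \emph{remove} this point from $A$. If now $|A|\geq L/2$, a new round starts. Otherwise the attack is over, and we call it \emph{exhausted}.
\item In all other cases the attack is over, and we call it \emph{abandoned} due to $p$.
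\end{itemize}
An attack has at most $L$ rounds. So a game that never ends has a round that never ends.

\medskip\noindent\textbf{A round that never ends.} In such a round, all members of $A$ are correct. Every correct outside program satisfies $\tilde v_p(z_c)\leq\alpha/2$. Otherwise the search would succeed, since the second part of (\ref{eqAnswer}) can be met with sufficiently long $u_{c'}$.

Let $\mu$ be concentrated on $z_c0^\infty$, and let $(t,y)\in A$. At the string $z_c0^t$, this member has value $2^{-\lambda k}\frac1q(1-\frac t{2L})\geq\alpha$. Members on $c$ with a larger first coordinate have a smaller value. All other members, including those of other games, have value zero. So the predictor uses $(t,y)$ and predicts $1$ with certainty, which causes square loss $2$. Hence $S_\lambda(\mu)\geq2|A|\geq L$.

The measure $\mu$ is computable from $s$ and the index of $c$. Since $s\leq\log q$, we have $K(\mu)\leq3\log q$ for large $q$. Then also $L\geq q^{0.9\eps}\geq2^{(1-1/\lambda)K(\mu)/10}$. Different games give different measures. It therefore remains to show that every thread has a game that never ends, and that the budgets sum to at most $\frac12$.

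\begin{Lemma}\label{lemEnd}
If a game ends, then the outside programs with lengths in $[k/2,\,k+\log(4q)]$ have total weight at least $\pi/32$.
\end{Lemma}

\begin{Proof}
The second part of (\ref{eqAnswer}) has the following consequence.
\begin{quote}
$(*)$ If $p$ answers at $c$ with active set $A$, and later answers at another line $c'$, then $c'\cap A\neq\emptyset$.
\end{quote}
Indeed, otherwise $c'$ was frozen at the first answer, and $\tilde v_p(z_{c'})<\alpha/2$ holds from then on.

In particular, the lines at which $p$ answers intersect pairwise. There are at most $q$ of them, by an elementary version of the argument in \cite{Dez74}. This is clear if they have a common point. If they have none, then each point lies on at most $L$ of them, because the lines through it meet a line that avoids it in distinct points. All of them meet one fixed line of the family, so there are at most $L^2\leq q$.

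A program that answers has $2^{-\lambda\ell(p)}>\alpha/2$, that is, $2^{\ell(p)}<2^k(4q)^{1/\lambda}$. So $\ell(p)<k+\log(4q)$, and by the Kraft inequality there are at most $2^k(4q)^{1/\lambda}$ such programs.

At most $L+1$ attacks are abandoned due to a given $p$. One of them is the attack on $c_p$. In any other, the attacked line meets $c_p$ in a point that is not in the active set. If two such lines met $c_p$ in the same point, this would be their only common point, and $(*)$ would fail. So by (\ref{eqLarge}), the number of abandoned attacks is at most
\[
(L+1)2^k(4q)^{1/\lambda}\leq2^{r+6}L^2q^{1+1/\lambda}\leq2^{r+6}q^{2-\eps}\leq q^2/2.
\]
Thus at least $q^2/2$ attacks are exhausted, and there are at least $q^2L/4=qN/4$ removals.

A program $p$ causes at most one removal for each line at which it answers. The strings $z_c$ are pairwise incomparable, so the first part of (\ref{eqAnswer}) holds for at most $4q\,2^{\lambda(k-\ell(p))}$ lines. Hence the number of removals caused by $p$ is at most
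\[
q\min\big\{1,\ 4\cdot2^{\lambda(k-\ell(p))}\big\}\leq4q\,2^{k-\ell(p)}.
\]
The programs shorter than $k/2$ cause at most $q2^{k/2}\leq qN/8$ removals in total. So the other answering programs satisfy $\sum4q\,2^{k-\ell(p)}\geq qN/8$, which is the assertion.
\end{Proof}

The intervals in Lemma \ref{lemEnd} are disjoint for different games. So the games that end have total budget at most $32\cdot2^{-7}=\frac14$. Every game in thread $r$ has budget greater than $2^{-r-3}$, so each thread eventually starts a game that never ends. These last games have total budget at most $\sum_{r\geq1}2^{-r-2}=\frac14$. This completes the proof of Theorem \ref{thPen}. \hfill$\Box$

\end{document}
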